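\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled,linesnumbered,vlined]{algorithm2e}
\usepackage{tcolorbox}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{invariant}[theorem]{Invariant}
\newcommand{\MMS}{\mathsf{MMS}}
\newcommand{\ee}{\mathrm{e}}

\title{A Fixed Picking Schedule for MMS Allocation\\ of Chores to Online Agents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the allocation of $m$ indivisible chores to $n$ agents who arrive online, with fairness measured by the maximin share (MMS). Li, Lin, Miao and Wu proved that, for subadditive costs of $k$ unknown types, a deterministic algorithm attains the ratio $O(\min\{n,k\log^{1+\epsilon}k,\log m\})$. Their algorithm counts the types seen so far and adapts to that count. We give a simpler proof with no such adaptation. Greedy picking exhausts the chores within $n\min\{k,1+\log m\}$ picks, whoever makes them, and one formula, fixed before any arrival, says which agent makes each pick.

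We also give short proofs of their two upper bounds for known types, in stronger forms. For additive costs, a single greedy pass attains $O(\log k/\log\log k)$. For $k\le n$, one rounding rule attains $3$ for binary costs and $4$ for all additive costs. The latter bound answers one of their open questions.
\end{abstract}

\section{Introduction}

A basic task in fair allocation is to divide indivisible chores among agents who disagree about their costs. The \emph{maximin share} (MMS), due to Budish~\cite{Bud}, is a standard benchmark for this task. An agent's MMS is the least possible cost of the worst bundle when she herself splits the chores into $n$ bundles. For subadditive costs, Li, Wang and Zhou~\cite{LWZ} showed that all agents can be kept within a factor $O(\min\{n,\log m\})$ of their MMS.

Kulkarni, Mehta and Shahkar~\cite{KMS} studied MMS for goods when the agents arrive one at a time. Li, Lin, Miao and Wu~\cite{LLMW} took up the following version for chores.

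\paragraph{The Model.}
The $m$ chores and the number $n$ of agents are given at the start. Each agent discloses her cost function on arrival and at once receives her final bundle. No chore may remain after the last agent. Agents with equal cost functions have the same \emph{type}, and $k$ denotes the number of types.

\medskip
The main theorem of~\cite{LLMW} (Result~1 and Theorem~3.1 there) gives the ratio $O(\min\{n,\allowbreak k\log^{1+\epsilon}k,\allowbreak\log m\})$ without knowledge of $k$. The proof keeps a running count of types and turns it into a quota for each agent. It then establishes a summability lemma for the quotas, bounds the time at which they reach a cap, and analyzes the agents before and after that time separately. This suggests a question.

\begin{quote}
\emph{Must an algorithm keep track of the types in order to obtain a ratio that depends on their number?}
\end{quote}

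We show that it need not, and that the proof becomes simpler when it does not.

\subsection{Our Contributions}

Our main contribution is a new proof of that theorem.

\begin{tcolorbox}[colback=gray!15,colframe=gray!15]
{\bf Result 1} (Theorem~\ref{thm:main}){\bf .}
{\em For subadditive costs of $k$ unknown types and any constant $\epsilon>0$, a picking schedule depending only on $n$, $m$ and $\epsilon$ is $O(\min\{n,k\log^{1+\epsilon}k,\log m\})$-competitive.}
\end{tcolorbox}

The whole proof is in Section~\ref{sec:alg}. It uses one counting lemma and the derivative of one function. The algorithm never counts types or compares two agents' cost functions, and the analysis has no phases. Changing the function gives the known-$k$ bound of~\cite{LLMW} and the further bound $O(k\log\log m)$.

The other two main results of~\cite{LLMW} assume that a list of $k$ possible types is given in advance. We reprove them too, independently of Result~1 and of each other.

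\begin{tcolorbox}[colback=gray!15,colframe=gray!15]
{\bf Result 2} (Theorem~\ref{thm:additive}){\bf .}
{\em For $k$ known additive types, a deterministic polynomial-time algorithm is $O(\log k/\log\log k)$-competitive.}
\end{tcolorbox}

This implies the bound $O(\min\{\log k,\log(kn)/\log\log(kn)\})$, for which~\cite{LLMW} uses two algorithms. The ratio in Result~2 is familiar from vector scheduling~\cite{HS,IKKP}. Our contribution is the short analysis of a one-stage rule.

\begin{tcolorbox}[colback=gray!15,colframe=gray!15]
{\bf Result 3} (Theorem~\ref{thm:few}){\bf .}
{\em For $k\le n$ known additive types, a deterministic polynomial-time algorithm is $4$-competitive. It is $3$-competitive when the costs are binary.}
\end{tcolorbox}

The binary case is Result~3 of~\cite{LLMW}. Our proof avoids its double sum of binomial coefficients, its numerical check of fifteen cases, and its derandomization of fixed-size sampling. Whether a constant ratio is possible for general additive costs with $k\le n$ was left open there.

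All proofs below are self-contained. We do not revisit the lower bounds of~\cite{LLMW}.

\subsection{Technical Overview}

\paragraph{A fixed schedule.}
We count work in \emph{picks}, each of which removes one bundle of an MMS partition. There are at most $n\kappa$ picks in total, where $\kappa=\min\{k,1+\log m\}$. We assign the $p$th pick to agent $\lceil nF(p/n)\rceil$, for a concave function $F$. Since $F(\kappa)\le1$, we never run out of agents. Since the slope of $F$ is at least $F'(\kappa)$ on the range actually used, no agent makes more than $\lceil1/F'(\kappa)\rceil$ picks. The expensive part of the schedule is reached only when $k$ is large enough to pay for it.

\paragraph{Known types.}
For Result~2, we run the method of conditional expectations and observe that each step is cheap compared with the \emph{average} bundle. Summing over the chores of one bundle then bounds its cost with no dependence on $n$. For Result~3, we track $\sum_t(1+\lambda)^{c_t(R)}$, where $R$ is the set of remaining chores. Keeping a fraction $q$ of $R$ lets us replace $\lambda$ by $\lambda/q$ without increasing this sum.

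\subsection{Related Work}

\paragraph{MMS with Arriving Agents.}
The greedy choice of bundles is from Li, Wang and Zhou~\cite{LWZ}, and its analysis is that of greedy set cover~\cite{Joh}. Sharing one partition among the agents of a type is from~\cite{LLMW}. Both halves of Lemma~\ref{lem:picks} thus have counterparts in earlier work. What is new in Section~\ref{sec:unknown} is to treat them as a single bound on total work and to distribute this work in advance. The notions of universal partition and universal residual are also from~\cite{LLMW}.

Li, Wang and Wu~\cite{LWW} obtain expected ratio $2+o(1)$ for unknown additive costs, using randomization against an oblivious adversary. They give each agent a prescribed fraction of the remaining chores and round in pairs while preserving her cost. Section~\ref{sec:few} uses this scheme in the deterministic form of pipage rounding~\cite{AS}. For goods, Zhou~\cite{Zho} protects all known types by means of a product potential.

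\paragraph{Vector Scheduling.}
A universal partition is a schedule of $k$-dimensional jobs on $n$ identical machines. Chekuri and Khanna~\cite{CK} observed that random assignment gives $O(\log(kn)/\log\log(kn))$. The bound $O(\log k)$ follows from a greedy rule with an exponential potential~\cite{MRT}, or from sampling one bundle at a time~\cite{IS}. The ratio $O(\log k/\log\log k)$ was obtained by partial resampling~\cite{HS}, and by an assignment stage combined with a second procedure for overflowing jobs~\cite{IKKP}. The rule in Section~\ref{sec:additive} is Raghavan's method~\cite{Rag}, essentially as in the first additive algorithm of~\cite{LLMW}. We show that it needs no overflow stage.

\section{Preliminaries}

Write $[n]=\{1,\dots,n\}$, and let $M$ be a set of $m\ge1$ chores. Agents arrive in the order $1,\dots,n$. A cost function $c:2^M\to\mathbb R_{\ge0}$ is monotone and has $c(\varnothing)=0$. It is \emph{subadditive} if $c(S\cup T)\le c(S)+c(T)$ for all $S,T$, and \emph{additive} if $c(S)=\sum_{g\in S}c(g)$ for all $S$. An additive function is \emph{binary} if every $c(g)$ is $0$ or $1$. Logarithms are natural, and $\ee$ is their base.

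\begin{definition}[Maximin Share]
For a cost function $c$, let $\MMS(c)$ be the minimum of $\max_j c(P_j)$ over all partitions $(P_1,\dots,P_n)$ of $M$ into possibly empty bundles. A minimizer is an \emph{MMS partition}. An online algorithm is \emph{$\alpha$-competitive} if it always allocates all chores and gives every agent, with cost function $c$ say, a bundle of cost at most $\alpha\cdot\MMS(c)$.
\end{definition}

We break ties among MMS partitions by a fixed rule. Agents of the same type therefore have the same partition.

\paragraph{Normalizing Additive Costs.}
In Sections~\ref{sec:additive} and~\ref{sec:few}, the possible types $c_1,\dots,c_k$ are additive and known. For running-time claims, their values are rational. An agent whose costs are all zero can take everything that remains, so we discard such a type. We divide each other $c_t$ by $\max\{c_t(M)/n,\max_g c_t(g)\}$, which is a lower bound on its MMS. Afterwards,
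\begin{equation}\label{eq:norm}
c_t(g)\le1\quad(g\in M),\qquad c_t(M)\le n,\qquad \MMS(c_t)\ge1 .
\end{equation}

\section{Unknown Subadditive Cost Functions}\label{sec:unknown}

In this section the algorithm knows only $n$ and $M$, and $k$ is the number of types that eventually arrive. Put
\[
h:=1+\log m,\qquad \kappa:=\min\{k,h\}.
\]

\subsection{The Online Algorithm}\label{sec:alg}

Let $R$ be the set of unallocated chores. When $R\ne\varnothing$, an agent makes a \emph{pick} by choosing a bundle $P$ of her MMS partition that maximizes $|P\cap R|$, and taking $P\cap R$.

Fix $\epsilon>0$, and for $x\ge0$ define
\[
F(x):=\frac12\left(\frac xh+1-\frac1{\log^{\epsilon}(x+\ee)}\right),
\quad\text{so that}\quad
F'(x)=\frac1{2h}+\frac{\epsilon}{2(x+\ee)\log^{1+\epsilon}(x+\ee)} .
\]
Thus $F(0)=0$, the derivative is positive and nonincreasing, and $F(\kappa)\le F(h)\le1$. Algorithm~\ref{alg:main} assigns the $p$th pick to agent $\lceil nF(p/n)\rceil$.

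\begin{algorithm}[!htb]
\caption{Picking on a fixed schedule}\label{alg:main}
$R\gets M$ and $p\gets1$\;
\For{each arriving agent $i=1,\dots,n$}{
  \While{$R\neq\varnothing$ and $nF(p/n)\le i$}{
    agent $i$ makes a pick, and the chores she takes leave $R$\;
    $p\gets p+1$\;
  }
}
\end{algorithm}

\begin{theorem}\label{thm:main}
For subadditive costs, Algorithm~\ref{alg:main} has competitive ratio at most
\[
\min\left\{n,\ \Big\lceil \tfrac2\epsilon\,(k+\ee)\log^{1+\epsilon}(k+\ee)\Big\rceil,\ \lceil 2+2\log m\rceil\right\}.
\]
\end{theorem}

We first bound the total number of picks. It does not matter who makes them.

\begin{lemma}\label{lem:picks}
Any sequence of picks by agents of at most $k$ types has length at most $n\kappa$.
\end{lemma}

\begin{proof}
The agents' partitions contain at most $nk$ bundles in all. None is picked twice, because a picked bundle no longer meets $R$. Also, each pick removes at least a $1/n$ fraction of $R$. Just before pick $p$ we therefore have $1\le|R|\le m\,\ee^{-(p-1)/n}$, and so $p\le1+n\log m\le nh$.
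\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
As long as $R\ne\varnothing$, a $p$th pick is possible, so the lemma gives $p\le n\kappa$ and hence $nF(p/n)\le n$. The loop of agent $n$ can therefore stop only when $R=\varnothing$. Thus all chores are allocated.

Suppose agent $i$ makes $\ell\ge1$ picks, numbered $p,\dots,p+\ell-1$. On these integers, the function $x\mapsto nF(x/n)$ takes values in $(i-1,i]$. Its slope on $[0,n\kappa]$ is at least $F'(\kappa)$. Hence $(\ell-1)F'(\kappa)<1$, that is,
\[
\ell\le\lceil1/F'(\kappa)\rceil .
\]
Keeping just one of the two terms of $F'(\kappa)$, and using $\kappa\le k$, gives the second and third bounds of the theorem for $\ell$. Moreover $\ell\le n$, since she picks distinct bundles. By monotonicity and subadditivity, her cost is at most $\ell$ times her MMS.
\end{proof}

\subsection{Further Consequences}

\paragraph{Other Schedules.}
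The proof gives the ratio $\min\{n,\lceil1/F'(\kappa)\rceil\}$ for every $F$ with $F(0)=0$, $F(\kappa)\le1$, and a positive nonincreasing derivative. If $k$ is known, $F(x)=x/\kappa$ gives $\min\{n,k,\lceil\log m\rceil+1\}$, the bound of~\cite[Appendix~A]{LLMW}. If $k$ is unknown, the choice
\[
F(x)=\frac12\left(\frac xh+\frac{\log(1+x)}{\log(1+h)}\right)
\]
gives $O(\min\{n,k\log\log m,\log m\})$.

\paragraph{The Original Algorithm.}
Theorem~3.1 of~\cite{LLMW} is phrased for a particular algorithm, and Lemma~\ref{lem:picks} handles that algorithm as well. There, agent $i$ takes her $\ell_i=\min\{n,f(k_i),L\}$ fullest bundles, where $k_i$ counts the types seen so far and
\[
L=2\lceil h\rceil,\qquad f(r)=2\lceil\delta r\log^{1+\epsilon}(r+1)\rceil,\qquad
\delta=\frac{3}{2\log^{1+\epsilon}2}+\int_2^\infty\frac{dx}{x\log^{1+\epsilon}x}.
\]
Her cost is at most $\ell_i$ times her MMS, so only completeness needs proof. The two parts of $\delta$ bound the first two terms and the tail of $\sum_{r\ge1} 1/(r\log^{1+\epsilon}(r+1))$, so $\sum_r1/f(r)\le1/2$.

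If a chore survives, then each agent $i$ makes exactly $\ell_i<n$ picks. By the lemma, there are fewer than $nh$ picks in total, and the agent $i(p)$ making pick $p$ has $k_{i(p)}\ge\lceil p/n\rceil$. This yields the contradiction
\[
n=\sum_p\frac1{\ell_{i(p)}}\le\sum_p\left(\frac1{f(\lceil p/n\rceil)}+\frac1L\right)<\frac n2+\frac n2 .
\]

\section{Known Additive Cost Function Types}\label{sec:additive}

We now assume~\eqref{eq:norm}. As in~\cite{LLMW}, we compute a \emph{universal partition} $(P_1,\dots,P_n)$, whose bundles are cheap for every type, and hand $P_i$ to agent $i$. By repeating a type, we may assume $k\ge3$.

Let $b:=\lceil2\log k\rceil$, so that $b\le k$ and $\ee^b\le k^3$. For $S\subseteq M$, put
\[
\pi_t(S):=\prod_{g\in S}\bigl(1+b\,c_t(g)\bigr),\qquad
w_t(S):=\prod_{g\in S}\Bigl(1+\frac bn\,c_t(g)\Bigr).
\]
By~\eqref{eq:norm} and Bernoulli's inequality, $\pi_t(S)\ge(1+b)^{c_t(S)}$ and $1\le w_t(S)\le \ee^b$.

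The algorithm starts with empty bundles and $R=M$. It repeatedly removes a chore $g$ from $R$ and then adds it to a bundle $P_j$ minimizing
\[
\Delta_j:=\sum_{t\in[k]} b\,c_t(g)\,w_t(R)\,\pi_t(P_j).
\]
This takes polynomial time in exact rational arithmetic.

\begin{theorem}\label{thm:additive}
The resulting partition satisfies $c_t(P_j)\le6\log k/\log\log k$ for all $t$ and $j$. Hence the online algorithm is $O(\log k/\log\log k)$-competitive.
\end{theorem}

\begin{proof}
Consider $\Psi:=\sum_t w_t(R)\sum_j\pi_t(P_j)$, which is initially at most $kn\,\ee^b\le nk^4$. Removing $g$ from $R$ lowers $\Psi$ by exactly $\frac1n\sum_j\Delta_j$. Adding $g$ to $P_j$ then raises it by $\Delta_j$, which is no more than this average. So $\Psi\le nk^4$ throughout, and the chosen bundle satisfies
\[
\Delta_j\le\frac bn\sum_t c_t(g)\Bigl(w_t(R)\sum_{j'}\pi_t(P_{j'})\Bigr)\le k^5\sum_t c_t(g).
\]
Since $w_t\ge1$, adding $g$ raises $\sum_t\pi_t(P_j)$ by at most $\Delta_j$.

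Fix a final bundle $P$ and let $z:=\max_t c_t(P)$. We may assume $z\ge1$. Summing the last bound over $g\in P$ gives $\sum_t(\pi_t(P)-1)\le k^6z$. Therefore
\[
(1+b)^z\le\max_t\pi_t(P)\le1+k^6z\le k^6\,2^z .
\]
As $(1+b)/2\ge\log k$, we obtain $(\log k)^z\le k^6$, which is the claim.
\end{proof}

\section{Known Additive and Binary Types with \texorpdfstring{$k\le n$}{k <= n}}\label{sec:few}

When $k\le n$, we choose each bundle after the agent's type is revealed. Following~\cite{LLMW}, we keep the set of remaining chores cheap for every type.

\begin{theorem}\label{thm:few}
For $k\le n$ known additive types, a deterministic polynomial-time online algorithm allocates all chores and gives each agent of nonzero type $c$ a cost strictly below $3\,\MMS(c)+\max_g c(g)$. It is therefore $4$-competitive, and $3$-competitive for binary costs.
\end{theorem}

The second sentence follows from the first. In general, $\max_g c(g)\le\MMS(c)$. For binary costs, before normalization, the agent's cost is an integer smaller than the integer $3\,\MMS(c)+1$.

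\subsection{The Algorithm and the Invariant}

The case $n=1$ is trivial, so let $n\ge2$ and assume~\eqref{eq:norm}. Define
\[
\Phi(R,\lambda):=\sum_{t\in[k]}(1+\lambda)^{c_t(R)},\qquad
H(u):=u^2\bigl(n^{2/u}-1\bigr),\qquad
\lambda_u:=\frac{H(n+1)}{u^2}.
\]

\begin{lemma}\label{lem:lambda}
For $2\le u\le n+1$ we have $1+\lambda_u\ge n^{2/u}$, with equality at $u=n+1$.
\end{lemma}

\begin{proof}
The claim is that $H(u)\le H(n+1)$. Every term of the series $H(u)=\sum_{j\ge1}(2\log n)^ju^{2-j}/j!$ is convex for $u>0$, so it suffices to check $u=2$. The standard inequality $\log n\ge2(n-1)/(n+1)$ and the first term of the series give
\[
H(2)=4(n-1)\le2(n+1)\log n\le H(n+1).\qedhere
\]
\end{proof}

The next lemma, proved in Section~\ref{sec:round}, supplies the bundles.

\begin{lemma}\label{lem:round}
Let $R\subseteq M$, $\lambda>0$ and $0<q<1$, and let $c$ be one of the types. There is a set $R'\subseteq R$ with
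\[
\Phi(R',\lambda/q)\le\Phi(R,\lambda)
\qquad\text{and}\qquad
c(R\setminus R')<(1-q)\,c(R)+\max_{g\in M} c(g).
\]
\end{lemma}

When agent $i$ arrives, let $u:=n-i+2$, let $c$ be her type, and let $R$ be the set of remaining chores. If $u=2$, she is the last agent and takes $R$. Otherwise we apply Lemma~\ref{lem:round} with $\lambda=\lambda_u$ and $q=1-2/u$, and she takes $R\setminus R'$.

\begin{invariant}\label{inv}
At every arrival, $\Phi(R,\lambda_u)\le n^3$.
\end{invariant}

Initially, Lemma~\ref{lem:lambda} gives $\Phi(M,\lambda_{n+1})\le k\,n^{2n/(n+1)}\le n^3$. The invariant is preserved because $\Phi$ is nondecreasing in $\lambda$ and
\[
\frac{\lambda_u}q=\frac{H(n+1)}{u(u-2)}\ge\lambda_{u-1}.
\]

By the invariant and Lemma~\ref{lem:lambda}, $n^{2c(R)/u}\le n^3$, so $c(R)\le3u/2$. The last agent thus pays at most $3$. Every other agent pays less than $\frac2u\cdot\frac{3u}2+\max_g c(g)=3+\max_g c(g)$. Since $\MMS(c)\ge1$, this proves the cost bound of Theorem~\ref{thm:few}.

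\subsection{The Existence and Computation of Set \texorpdfstring{$R'$}{R'}}\label{sec:round}

\begin{proof}[Proof of Lemma~\ref{lem:round}]
For $y\in[0,1]^R$, define
\[
G(y):=\sum_{t\in[k]}\prod_{g\in R}\Bigl(1-y_g+y_g\,(1+\lambda/q)^{c_t(g)}\Bigr).
\]
This is a multilinear polynomial with nonnegative coefficients. At the indicator vector of a set $R'$, it equals $\Phi(R',\lambda/q)$. Start with $y_g=q$ for all $g$. By concavity of $x\mapsto x^{c_t(g)}$, the factor for $t$ and $g$ is at most $(1+\lambda)^{c_t(g)}$. Hence $G(y)\le\Phi(R,\lambda)$.

We now round $y$ without increasing $G$. First set $y_g=0$ wherever $c(g)=0$. While two coordinates $y_g,y_{g'}$ are fractional, add $\theta/c(g)$ to the first and subtract $\theta/c(g')$ from the second. This preserves $\sum_g c(g)y_g=q\,c(R)$. As a function of $\theta$, $G$ has degree at most two and a nonpositive coefficient of $\theta^2$, so it is concave. One endpoint of the feasible interval for $\theta$ is therefore at least as good as $\theta=0$. Move to the better endpoint, which makes another coordinate integral.

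Finally, round down the last fractional coordinate, if there is one. This lowers $\sum_g c(g)y_g$ by less than $\max_g c(g)$. The support $R'$ of $y$ has both required properties.
\end{proof}

\paragraph{Running Time.}
Each $c(g)y_g$ is an integer combination of the numbers $c(g')$ and $q\,c(g')$, so $y$ remains rational with polynomial bit length. The only other operation is to compare two values of $G$, which happens at most $mn$ times in the entire run. These values are at most $k(1+H(n+1))^n$, so they can be evaluated to additive error $1/(2mn)$ in polynomial time. Comparing the approximations adds at most $1$ to the potential over the entire run. Invariant~\ref{inv} has room for this: since $n^{2/(n+1)}\ge1+\frac1{n+1}$, the initial potential is at most $n^3\cdot\frac{n+1}{n+2}\le n^3-1$. This completes the proof of Theorem~\ref{thm:few}.

\section{Conclusion and Open Problems}

The guarantee of Li, Lin, Miao and Wu for unknown subadditive costs follows from a bound on the number of greedy picks and a schedule chosen in advance. Their two guarantees for known types each follow from one potential and one greedy rule.

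For $k\le n$ known types, their lower bound of $2$ leaves the best deterministic ratio between $2$ and $3$ for binary costs, and now between $2$ and $4$ for additive costs. For unrestricted $k$, Theorem~\ref{thm:additive} matches their $\Omega(\log k/\log\log k)$ lower bound for universal partitions. It remains open whether choosing bundles adaptively can do asymptotically better.

\section*{Declaration of AI Use}
This manuscript and its proofs were produced by an AI system. They have not been refereed or formally verified.

\begin{thebibliography}{99}

\bibitem{AS} A.~A. Ageev and M.~I. Sviridenko. Pipage rounding: A new method of constructing algorithms with proven performance guarantee. \emph{Journal of Combinatorial Optimization}, 8(3), 2004.

\bibitem{Bud} E.~Budish. The combinatorial assignment problem: Approximate competitive equilibrium from equal incomes. \emph{Journal of Political Economy}, 119(6), 2011.

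\bibitem{CK} C.~Chekuri and S.~Khanna. On multidimensional packing problems. \emph{SIAM Journal on Computing}, 33(4), 2004.

\bibitem{HS} D.~G. Harris and A.~Srinivasan. The Moser--Tardos framework with partial resampling. \emph{Journal of the ACM}, 66(5), 2019.

\bibitem{IS} S.~Ibrahimpur and C.~Swamy. A simple approximation algorithm for vector scheduling and applications to stochastic min-norm load balancing. In \emph{SOSA}, 2022. arXiv:2111.07244.

\bibitem{IKKP} S.~Im, N.~Kell, J.~Kulkarni, and D.~Panigrahi. Tight bounds for online vector scheduling. In \emph{FOCS}, 2015. arXiv:1411.3887.

\bibitem{Joh} D.~S. Johnson. Approximation algorithms for combinatorial problems. \emph{Journal of Computer and System Sciences}, 9(3), 1974.

\bibitem{KMS} P.~Kulkarni, R.~Mehta, and P.~Shahkar. Online fair division: Towards ex-post constant MMS guarantees. In \emph{EC}, 2025.

\bibitem{LWZ} B.~Li, F.~Wang, and Y.~Zhou. Fair allocation of indivisible chores: Beyond additive costs. In \emph{NeurIPS}, 2023. arXiv:2205.10520.

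\bibitem{LLMW} H.~Li, Z.~Lin, H.~Miao, and X.~Wu. MMS allocation for chores with online agent arrivals. arXiv:2609.10960, 2026.

\bibitem{LWW} H.~Li, F.~Wang, and X.~Wu. Randomized algorithm for MMS allocation of chores with online agent arrivals. arXiv:2610.15443, 2026.

\bibitem{MRT} A.~Meyerson, A.~Roytman, and B.~Tagiku. Online multidimensional load balancing. In \emph{APPROX}, 2013.

\bibitem{Rag} P.~Raghavan. Probabilistic construction of deterministic algorithms: Approximating packing integer programs. \emph{Journal of Computer and System Sciences}, 37(2), 1988.

\bibitem{Zho} Z.~Zhou. An order-optimal square-root bound for online maximin share allocation with known types. arXiv:2611.31732, 2026.

\end{thebibliography}

\end{document}
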